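# Finite energy solutions of the Liouville equation on the square lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Liouville equation $-\Delta u=e^u$ on $\mathbb Z^2$ has finite energy solutions with any prescribed maximum, and solutions with any prescribed energy $\sum e^u\ge 21.6$. In particular, the lower bound $8\pi$ known from the plane fails on the lattice. It holds up to an explicit error that is linear in $\max e^u$. The least energy is attained and lies strictly between $4\pi$ and $7\pi$. Uniqueness fails as well: every energy of at least $20\pi$ is shared by infinitely many non-congruent solutions, and solutions of large energy can concentrate on prescribed finite sets.

## 1 Introduction

The subject of this paper is the Liouville equation on the square lattice,

$$-\Delta u=e^u\quad\text{in }\mathbb Z^2,\qquad \Delta u(x):=\sum_{y\sim x}\big(u(y)-u(x)\big), \tag{1.1}$$

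where the sum runs over the four neighbours of $x$. The *energy* and the *height* of a solution are

$$M(u):=\sum_{x\in\mathbb Z^2}e^{u(x)},\qquad \lambda(u):=\sup_{x\in\mathbb Z^2}e^{u(x)}.$$

We compare (1.1) with the continuum problem

$$-\Delta u=e^u\quad\text{in }\mathbb R^2,\qquad \int_{\mathbb R^2}e^u\,dx<\infty. \tag{1.2}$$

An isoperimetric argument of Ding shows that solutions of (1.2) have energy at least $8\pi$. Chen and Li [4] used it to prove that they are all translates and rescalings of $\log\big(8/(1+|x|^2)^2\big)$. Thus every height occurs, while $8\pi$ is the only energy.

Exponential equations on finite graphs were studied by Grigor'yan, Lin and Yang [7]. Ge, Hua and Jiang [6] adapted Ding's argument to infinite graphs with a two-dimensional isoperimetric inequality and obtained a positive lower bound for the energy. They left open whether (1.1) has finite energy solutions, and what the optimal lower bound is. The closest work known to us is that of H. Chen and Hua [3]. They constructed a continuous family of finite energy solutions of $-\Delta u=e^{\kappa u}+\beta\delta_0$ in a certain range of parameters, which they describe as a partial resolution of the existence problem.

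Our **goal is to solve the existence problem for every height**, and to decide which parts of the continuum theory survive on the lattice. The main difficulty is the lack of scale invariance: small heights cannot be reached by rescaling a concentrated solution. We deal with it by a fixed point argument in which the ratio of energy to height is prescribed. For the lower bound we pass from lattice functions to functions on the plane by a smoothing operator that does not increase the Dirichlet energy. This gives the non-asymptotic estimate

$$M(u)\ge 8\pi-\frac{5\pi}{2}\,\lambda(u).$$

### 1.1 Notation

We write $|x|$, $|x|_1$ and $|x|_\infty$ for the usual norms on $\mathbb Z^2$, and $\rho(F):=\sum_{x\in F}\rho(x)$. A sum over $\{x,y\}$ runs over unoriented edges. Unless indicated otherwise, $C$ is an absolute constant that may change from line to line.

A *lattice reflection* is a reflection in one of the lines $x_i=k/2$ or $x_1\pm x_2=k$, with $k\in\mathbb Z$. We call $f:\mathbb Z^2\to\mathbb R$ *symmetric decreasing* if $f(x)\ge f(\sigma x)$ for every lattice reflection $\sigma$ and every $x$ with $|x|\le|\sigma x|$. Two solutions are *congruent* if they differ by an isometry of the lattice.

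### 1.2 Main results

**Theorem 1 (Existence).**

(a) For every $\lambda_0>0$, equation (1.1) has a symmetric decreasing solution of finite energy and height $\lambda_0$. For $\lambda_0\le 1$, its energy satisfies $|M(u)-8\pi|\le C\sqrt{\lambda_0}$.

(b) For every $M_0\ge 21.6$, equation (1.1) has a symmetric decreasing solution of energy $M_0$.

Since $21.6<7\pi$, Ding's bound is false on $\mathbb Z^2$. The next result takes its place.

**Theorem 2 (Least energy).** Every finite energy solution of (1.1) satisfies

$$M(u)>4\pi\qquad\text{and}\qquad M(u)\ge 8\pi-\frac{5\pi}{2}\lambda(u).$$

The infimum $m_*$ of the energy over all solutions is attained, and $4\pi<m_*\le 21.6$.

**Remark 1.1.** We do not determine the exact value of $m_*$. We also do not prove that every number between $m_*$ and $21.6$ is the energy of a solution.

The last two results show that the Chen–Li uniqueness theorem has no lattice analogue.

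**Theorem 3 (Infinitely many solutions of the same energy).** For every $M_0\ge 20\pi$, equation (1.1) has infinitely many pairwise non-congruent solutions of energy $M_0$.

**Theorem 4 (Concentration on a prescribed set).** Let $A\subset\mathbb Z^2$ be finite and nonempty. Assume that $\mathbb Z^2\setminus A$ is connected and that every point of $A$ has a neighbour outside $A$. Let $\omega$ be the harmonic measure of $A$ from infinity. Then for all sufficiently large $M$ there is a solution $u$ of energy $M$ with

$$\big\|M^{-1}e^u-\omega\big\|_{\ell^1}\le C_A\,\frac{\log M}{M}.$$

All four theorems are proved in Section 4.2.

### 1.3 Outlook

- **The optimal constant.** It would be interesting to know whether a solution of least energy is symmetric decreasing after a translation, and whether the set of energies is exactly $[m_*,\infty)$.
- **Uniqueness under symmetry.** We do not know whether the height determines a symmetric decreasing solution.
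- **Other graphs.** The proof of Theorem 1 relies on reflections. Periodic graphs without such symmetries need a replacement for Lemma 2.2.

## 2 Potential theoretic setting: Representation and monotonicity results

Let $a\ge0$ be the potential kernel of $\mathbb Z^2$, normalized by $a(0)=0$ and $\Delta a=\delta_0$. It is invariant under the lattice isometries that fix the origin. We use the classical formulas [8, 10]

$$a(x)=\frac1{2\pi}\log|x|+k_0+O(|x|^{-2}), \tag{2.1}$$

$$a(e_1)=\frac14,\qquad a(n,n)=\frac1\pi\sum_{j=1}^n\frac1{2j-1}, \tag{2.2}$$

where $k_0$ is a constant. The function $y\mapsto a(x-y)-a(y)$ is harmonic off $\{0,x\}$ and tends to zero at infinity. Hence the maximum principle gives

$$|a(x-y)-a(y)|\le a(x). \tag{2.3}$$

For $\rho\in\ell^1(\mathbb Z^2)$ and $\mu>0$ we define

$$V\rho(x):=\sum_y\big(a(x-y)-a(y)\big)\rho(y),\qquad S(\mu):=\sum_x e^{-\mu a(x)}.$$

Then

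$$\Delta V\rho=\rho,\qquad V\rho(0)=0,\qquad |V\rho|\le\|\rho\|_{\ell^1}\,a. \tag{2.4}$$

The function $S$ is nonincreasing. By (2.1), it is finite exactly for $\mu>4\pi$, and $S(\mu)\to\infty$ as $\mu\downarrow4\pi$. In Appendix A we check that

$$S(6\pi)<1.13. \tag{2.5}$$

### 2.1 Integral representation

**Proposition 2.1.** Every finite energy solution satisfies $u=u(0)-V(e^u)$. Consequently $u\ge u(0)-M(u)\,a$ and $M(u)>4\pi$.

*Proof.* The function $w=u+V(e^u)$ is harmonic, and $w\le\log M(u)+M(u)a$. If $h\ge0$ is harmonic in a ball $B_R(x)$, then $|h(y)-h(x)|\le Ch(x)/R$ for $y\sim x$; see [8, Section 6.3]. Applying this to $h=\max_{B_{R+1}(x)}w-w$ gives $|w(y)-w(x)|=O(R^{-1}\log R)$ as $R\to\infty$. So $w$ is constant.

The lower bound for $u$ follows from (2.4). Exponentiating and summing gives $M(u)\ge e^{u(0)}S(M(u))$, which forces $M(u)>4\pi$. ∎

### 2.2 Potentials of symmetric decreasing functions

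**Lemma 2.1.** A symmetric decreasing function $f$ is invariant under the lattice isometries that fix the origin, and is nonincreasing in $|x_1|$ and in $|x_2|$. Moreover,

$$f(x)\le f(y)\qquad\text{whenever }|x|_1\ge 2|y|_\infty. \tag{2.6}$$

*Proof.* Reflections in lines through the origin give the invariance. Reflections in the lines $x_i=k+\frac12$ give the monotonicity.

For (2.6), put $n=|y|_\infty$. By the first part we may assume $y=(n,n)$ and $x=(n+k,n-k)$ with $0\le k\le n$. These points are exchanged by the reflection in $x_1-x_2=k$, and $|y|\le|x|$. ∎

**Lemma 2.2.** Let $\rho\ge0$ be summable and symmetric decreasing.

(a) The function $-V\rho$ is symmetric decreasing, and $V\rho(x)\ge V\rho(e_1)=\rho(0)/4$ for $x\ne0$.

(b) For each finite set $F$ there is a constant $C_F$, independent of $\rho$, such that $V\rho\ge\rho(F)\,(a-C_F)$.

*Proof.* (a) Let $\sigma$ be a lattice reflection and let $|x|\le|\sigma x|$ with $x\ne\sigma x$. Let $H$ be the set of lattice points in the open half-plane that is bounded by the axis of $\sigma$ and contains $x$. Put

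$$h(y)=a(\sigma x-y)-a(x-y).$$

This function is odd under $\sigma$, superharmonic in $H$, and tends to zero at infinity.

We claim that $h\ge0$ in $H$. Otherwise $h|_H$ has a negative minimum at some point $y$. A neighbour of $y$ outside $H$ either lies on the axis or equals $\sigma y$, so $h\ge0$ there. Superharmonicity then forces all neighbours of $y$ to be minimum points in $H$. Repeating this along a path that leaves $H$ gives a contradiction.

Since $|y|\le|\sigma y|$ for $y\in H$, we obtain

$$V\rho(\sigma x)-V\rho(x)=\sum_{y\in H}h(y)\big(\rho(y)-\rho(\sigma y)\big)\ge0. \tag{2.7}$$

The remaining assertions follow from Lemma 2.1 and $4V\rho(e_1)=\Delta V\rho(0)=\rho(0)$.

(b) Let $n=\lfloor|x|_1/2\rfloor$. The function $V\rho-V(\rho 1_F)$ is subharmonic and vanishes at the origin. It is therefore nonnegative at some $y$ with $|y|_\infty=n$. By (a), (2.6) and (2.3),

$$V\rho(x)\ge V\rho(y)\ge V(\rho1_F)(y)\ge\rho(F)\Big(a(y)-2\max_F a\Big).$$

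Finally, $a(y)\ge a(x)-C$ by (2.1). ∎

## 3 Comparison with the continuum energy

### 3.1 A smoothing operator and the lower bound

For $f:\mathbb Z^2\to[0,\infty)$ we define

$$D(f):=\sum_{\{x,y\}}\big(f(x)-f(y)\big)^2,$$

$$If(z):=\sum_x(1-|z_1-x_1|)_+(1-|z_2-x_2|)_+\,f(x),\qquad z\in\mathbb R^2.$$

Thus $If$ is the classical bilinear interpolant. The first two estimates below have constant one, which allows us to keep the sharp continuum constant.

**Lemma 3.1.** If $f\in\ell^4$ and $D(f)<\infty$, then

$$\int|\nabla If|^2\le D(f),\qquad \int(If)^4\le\sum f^4,\qquad \int(If)^6\ge\sum f^6-\frac52\|f\|_\infty^4\,D(f).$$

*Proof.* On each unit square, $\partial_iIf$ is a convex combination of the differences of $f$ along the two sides parallel to $e_i$. Each of the two weights has mean $1/2$, and every edge belongs to two squares. Jensen's inequality gives the first bound. It also gives the second, because $\int I(f^p)=\sum f^p$.

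For the third bound, the function $t\mapsto15\|f\|_\infty^4t^2-t^6$ is convex on $[0,\|f\|_\infty]$. Hence

$$I(f^6)-(If)^6\le15\|f\|_\infty^4\big(I(f^2)-(If)^2\big).$$

At $z=x+(t_1,t_2)$ with $t_i\in[0,1]$, the last bracket is the variance of $f(x+\xi)$, where $\xi_1,\xi_2$ are independent Bernoulli variables with means $t_1,t_2$. By tensorization of the variance, it is at most $\sum_i t_i(1-t_i)Q_i$. Here $Q_i$ is the convex combination, with the same weights as before, of the two squared differences in direction $e_i$. Since $\int_0^1t(1-t)\,dt=1/6$, the integral of the bracket over $\mathbb R^2$ is at most $D(f)/6$. ∎

We combine this with the sharp Gagliardo–Nirenberg inequality of Del Pino and Dolbeault [5]:

$$\pi\int_{\mathbb R^2}g^6\le\int_{\mathbb R^2}|\nabla g|^2\int_{\mathbb R^2}g^4\qquad\text{for }g\in L^4(\mathbb R^2),\ \nabla g\in L^2(\mathbb R^2). \tag{3.1}$$

The connection between (3.1) and the critical mass $8\pi$ appears in [2].

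**Proposition 3.1.** Every finite energy solution satisfies $M(u)\ge8\pi-\frac{5\pi}2\lambda(u)$.

*Proof.* Let $f=e^{u/4}$, so that $\sum f^4=M(u)$ and $\|f\|_\infty^4=\lambda(u)$. We test (1.1) with the finitely supported function $(f^2-\varepsilon)_+$ and let $\varepsilon\downarrow0$. Monotone convergence gives

$$\sum f^6=4\sum_{\{x,y\}}\big(f(x)^2-f(y)^2\big)\log\frac{f(x)}{f(y)}\ge8D(f).$$

The last step uses $\log(b/c)\ge2(b-c)/(b+c)$ for $b\ge c>0$. In particular, $0<D(f)<\infty$. Lemma 3.1 and (3.1) now yield

$$\pi\Big(8-\frac52\lambda(u)\Big)D(f)\le\pi\int(If)^6\le D(f)\,M(u).\qquad∎$$

### 3.2 An approximate Pohozaev identity

For symmetric decreasing solutions we can also bound the energy from above.

**Proposition 3.2.** A symmetric decreasing solution of finite energy $M$ and height $\lambda$ satisfies

$$|M-8\pi|\le C\sqrt{\lambda M}.$$

In particular, $M\le C(1+\lambda)$.

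*Proof.* Let $\rho=e^u$. By (2.6), $\rho(x)\le CM(1+|x|)^{-2}$. It follows that

$$W(x):=\sum_y\frac{\rho(y)}{1+|x-y|}\le C\min\Big\{\sqrt{\lambda M},\ \frac{M}{1+|x|}\Big\}. \tag{3.2}$$

For the first bound, split the sum at $|x-y|=\sqrt{M/\lambda}$ and use $\rho\le\lambda$. For the second, split it at $|x-y|=|x|/2$. Monotonicity along rows and columns also gives

$$\sum_{\{x,y\}}|\rho(x)-\rho(y)|=4\sum_{k\in\mathbb Z}\rho(k,0)\le C\sum_{k\in\mathbb Z}\min\Big\{\lambda,\frac M{(1+|k|)^2}\Big\}\le C\sqrt{\lambda M}. \tag{3.3}$$

Let $\nabla^c$ be the centred gradient, $\nabla^c_if(x)=\frac12\big(f(x+e_i)-f(x-e_i)\big)$. We evaluate

$$P:=-\sum_x\rho(x)\,x\cdot\nabla^cu(x)$$

in two ways.

**Step 1.** By (2.1), first differences of $a$ are $O\big((1+|z|)^{-1}\big)$, and

$$z\cdot\nabla^ca(z)=\frac1{2\pi}+O\big((1+|z|)^{-1}\big).$$

Proposition 2.1 gives $P=\sum_{x,y}\rho(x)\rho(y)\,x\cdot\nabla^ca(x-y)$. This series converges absolutely by (3.2). Since $\nabla^ca$ is odd, symmetrization and (3.2) give

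$$P=\frac12\sum_{x,y}\rho(x)\rho(y)\,(x-y)\cdot\nabla^ca(x-y)=\frac{M^2}{4\pi}+O\big(M\sqrt{\lambda M}\big).$$

**Step 2.** Summation by parts gives $-\sum_x x\cdot\nabla^c\rho(x)=2M$. Indeed, all terms are nonnegative, and the boundary terms vanish on each row and column because $\rho$ is monotone and summable on each half-line.

For $y\sim x$, the mean value theorem gives

$$\big|\rho(x)\big(u(y)-u(x)\big)-\big(\rho(y)-\rho(x)\big)\big|\le|\rho(y)-\rho(x)|\,|u(y)-u(x)|.$$

Moreover, $|x|\,|u(y)-u(x)|\le C|x|W(x)\le CM$. With (3.3) we obtain $P=2M+O\big(M\sqrt{\lambda M}\big)$.

Comparing the two steps proves the first claim. The second follows from Young's inequality. ∎

## 4 Construction of solutions

### 4.1 The fixed point map

We look for solutions of the form $e^u=\lambda q$ with $q(0)=1$, and we prescribe $N=\sum q$ in place of $\lambda$. Treating the coupling constant as an unknown is familiar from the microcanonical theory of mean field equations [1].

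Fix $1<N_0<N_1$ and let

$$\mathcal K:=\Big\{q\ge0\ \text{symmetric decreasing}:\ q(0)=1,\ \sum q\le N_1\Big\}.$$

This set is convex. It is compact and metrizable for the topology of pointwise convergence.

**Lemma 4.1.** For $(q,N)\in\mathcal K\times[N_0,N_1]$ there is a unique $\Lambda=\Lambda(q,N)>0$ such that $\sum e^{-\Lambda Vq}=N$. The function $\Lambda$ is continuous, and $T(q,N):=e^{-\Lambda Vq}$ defines a continuous map into $\mathcal K$.

*Proof.* Put $Z_q(\lambda)=\sum e^{-\lambda Vq}$ and $\lambda_q=4\pi/\|q\|_{\ell^1}$. By (2.4), $Z_q(\lambda)\ge S(\lambda\|q\|_{\ell^1})$. So $Z_q$ is infinite on $(0,\lambda_q]$ and tends to infinity as $\lambda\downarrow\lambda_q$.

If $\lambda>\lambda_q$, choose a finite set $F$ with $\lambda q(F)>4\pi$. Lemma 2.2(b) shows that $Z_q(\lambda)<\infty$. Since $Vq\ge1/4$ off the origin, $Z_q$ decreases continuously and strictly from $\infty$ to $1$ on $(\lambda_q,\infty)$. This defines $\Lambda$, and $T(q,N)\in\mathcal K$ by Lemma 2.2(a).

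Now let $(q_k,N_k)\to(q,N)$. Mass may escape to infinity along this sequence. Nevertheless $Vq_k\to Vq$ pointwise, because the masses are bounded and $a(x-y)-a(y)\to0$ as $y\to\infty$. For $\lambda$ and $F$ as above, Lemma 2.2(b) gives

$$e^{-\lambda Vq_k}\le C'e^{-\mu a}$$

for all large $k$, with $C'$ and $\mu>4\pi$ independent of $k$. Hence $Z_{q_k}(\lambda)\to Z_q(\lambda)$ for every $\lambda>\lambda_q$. Taking $\lambda$ slightly below and slightly above $\Lambda(q,N)$ shows that $\Lambda(q_k,N_k)\to\Lambda(q,N)$. The continuity of $T$ follows. ∎

Call $(q,N)$ a *fixed pair* if $T(q,N)=q$. In that case put $\lambda=\Lambda(q,N)$. By (2.4), $u=\log(\lambda q)$ is a symmetric decreasing solution of (1.1) with height $\lambda$ and energy $\lambda N$.

**Lemma 4.2.** Every fixed pair satisfies

$$1+4e^{-\lambda/4}\le N\le\min\Big\{C\big(1+\lambda^{-1}\big),\ S\big(\lambda(1-e^{-\lambda/4})\big)\Big\}.$$

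*Proof.* By Lemma 2.2(a), the value of $q$ at the four neighbours of the origin is $q_1=e^{-\lambda/4}$. This gives the lower bound. The first upper bound is Proposition 3.2.

For the second, write $q=(1-q_1)\delta_0+\min\{q,q_1\}$. The last term is symmetric decreasing, so its potential is nonnegative. Therefore $Vq\ge(1-q_1)a$, and we sum $q=e^{-\lambda Vq}$ over the lattice. ∎

Fixed pairs need not be unique, but they have the following intermediate value property.

**Lemma 4.3.** Let $G:\mathcal K\times[N_0,N_1]\to\mathbb R$ be continuous. Suppose that $G>0$ at all fixed pairs with $N=N_0$, and $G<0$ at all fixed pairs with $N=N_1$. Then $G$ vanishes at some fixed pair.

*Proof.* Let $\Pi$ be the nearest point projection of $\mathbb R$ onto $[N_0,N_1]$. By the Schauder–Tychonoff theorem, the map

$$(q,N)\mapsto\big(T(q,N),\ \Pi(N+G(q,N))\big)$$

has a fixed point. At this point, $N=N_0$ would imply $G\le0$, and $N=N_1$ would imply $G\ge0$. Both are excluded. So $N$ is an interior point and $G=0$. ∎

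### 4.2 Proof of the main results

*Proof of Theorem 1.* (a) Choose $1<N_0<1+4e^{-\lambda_0/4}$ and $N_1>\max\{N_0,\,C(1+\lambda_0^{-1})\}$, with $C$ from Lemma 4.2. By that lemma, fixed pairs have $\lambda>\lambda_0$ if $N=N_0$, and $\lambda<\lambda_0$ if $N=N_1$. Lemma 4.3 with $G=\Lambda-\lambda_0$ gives the solution. The energy estimate follows from Proposition 3.2.

(b) Let $N_1=1.13$ and choose $1<N_0<\min\{N_1,\,1+4e^{-M_0/4}\}$. Fixed pairs with $N=N_0$ have $\lambda N>\lambda>M_0$.

For fixed pairs with $N=N_1$, Lemma 4.2 and (2.5) give

$$\lambda(1-e^{-\lambda/4})<6\pi<18.9.$$

The left side increases with $\lambda$, and at $\lambda=19.1$ it exceeds $0.99\cdot19.1>18.9$. Hence $\lambda N<19.1\cdot1.13<21.6\le M_0$. We conclude by Lemma 4.3 with $G=\Lambda N-M_0$. ∎

*Proof of Theorem 2.* The two inequalities are Propositions 2.1 and 3.1. Theorem 1(b) gives $m_*\le21.6<7\pi$.

Take solutions $u_k$ with $M(u_k)\le7\pi$ and $M(u_k)\to m_*$, translated so that each has its maximum at the origin. Proposition 3.1 gives $\lambda(u_k)\ge2/5$. By Proposition 2.1,

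$$\log(2/5)-7\pi a\le u_k\le\log(7\pi).$$

A subsequence therefore converges pointwise to a solution $u$ of (1.1). Fatou's lemma gives $M(u)\le m_*$. So the infimum is attained, and $m_*=M(u)>4\pi$. ∎

*Proof of Theorem 3.* Put $m=M_0/2\ge10\pi$ and $b=(m-6\pi)/3$. Then

$$\frac m{m-b}=\frac{3m}{2m+6\pi}\ge\frac{15}{13}>S(6\pi). \tag{4.1}$$

For an odd integer $L>0$, let $\sigma(x_1,x_2)=(L-x_1,x_2)$ and $H=\{x\in\mathbb Z^2:x_1<L/2\}$. Consider the nonempty closed convex set

$$\mathcal C=\{\rho\in\ell^1:\ \rho\ge0,\ \rho\circ\sigma=\rho,\ \rho(H)=m,\ \rho(0)\ge m-b\}.$$

For $\rho\in\mathcal C$, the identity in (2.7) shows that $V\rho$ is $\sigma$-invariant. The mass of $\rho$ outside $\{0,Le_1\}$ is at most $2b$. By (2.3),

$$V\rho\ge(m-3b)a-m\varepsilon_L=6\pi a-m\varepsilon_L,\qquad \varepsilon_L(x):=\big(a(Le_1)-a(x-Le_1)\big)_+. \tag{4.2}$$

On $H$ we have $|x-Le_1|\ge L/2$. So by (2.1), $\varepsilon_L$ is bounded on $H$ uniformly in $L$, and it tends to zero pointwise as $L\to\infty$. Dominated convergence and (4.1) give, for all large $L$,

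$$1\le\sum_He^{-V\rho}\le\frac m{m-b}\qquad\text{for every }\rho\in\mathcal C.$$

Hence

$$\rho\mapsto\frac{m\,e^{-V\rho}}{\sum_He^{-V\rho}}$$

maps $\mathcal C$ into itself. By (4.2) and symmetry, the functions $e^{-V\rho}$ have a common summable majorant. The map is therefore continuous and has relatively compact image.

Schauder's theorem gives a fixed point $\rho$, and $u=\log\rho$ solves (1.1) with energy $M_0$. Since $b<m-b$, the set $\{e^u\ge m-b\}$ equals $\{0,Le_1\}$. Different values of $L$ thus give non-congruent solutions. ∎

The last construction resembles the anti-continuum method of MacKay and Aubry [9]. Here, however, the peaks remain coupled in the limit.

*Proof of Theorem 4.* We may assume $0\in A$. Functions on $A$ or on its complement are extended by zero.

**Step 1: The limit problem.** Consider the linear map

$$\mathcal L(\eta,\kappa)=\Big(V\eta|_A-\kappa,\ \sum\eta\Big)\qquad\text{on }\mathbb R^A\times\mathbb R.$$

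Suppose $\mathcal L(\eta,\kappa)=0$. Then $\kappa=V\eta(0)=0$. Moreover, $V\eta$ is bounded, harmonic off $A$, and zero on $A$. By recurrence of the simple random walk, $V\eta=0$, and so $\eta=0$. Thus $\mathcal L$ is invertible.

The preimage of $(0,1)$ is $(\omega,0)$. This is the usual description of harmonic measure from infinity as the unit charge whose potential is constant on $A$; see [10].

The function $g=V\omega$ vanishes on $A$, is harmonic off $A$, and equals $a+O(1)$. Since the complement of $A$ is connected, the maximum principle gives $g>0$ there. Hence $g\ge2ca$ off $A$ for some $c=c_A>0$. Also $\omega=\Delta g>0$ on $A$, because each point of $A$ has a neighbour outside $A$.

**Step 2: The fixed point.** Fix $0<\varepsilon\le\min\{c/6,\frac12\min_A\omega\}$ and let $M\ge\max\{1/\varepsilon,\,6\pi/c\}$. Let $\mathcal C$ be the closed convex set of triples $(\eta,\kappa,\zeta)\in\mathbb R^A\times\mathbb R\times\ell^1(\mathbb Z^2\setminus A)$ with

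$$\|\eta-\omega\|_{\ell^1}\le\varepsilon,\qquad|\kappa|\le\varepsilon,\qquad\zeta\ge0,\qquad\sum\zeta\le1/M.$$

We map such a triple to $(\eta',\kappa',\zeta')$, where

$$\mathcal L(\eta',\kappa')=\Big(-V\zeta|_A-\frac{\log(M\eta)}M,\ 1-\sum\zeta\Big),\qquad \zeta'=\frac1Me^{M(\kappa-V(\eta+\zeta))}\ \text{ off }A.$$

Off $A$ we have $a\ge1/4$. So (2.4) gives

$$V(\eta+\zeta)-\kappa\ge g-6\varepsilon a\ge ca.$$

Therefore $\zeta'\le M^{-1}e^{-6\pi a}$, and $\sum\zeta'\le(S(6\pi)-1)/M\le1/M$. Furthermore,

$$(\eta',\kappa')=(\omega,0)+O_A\big(M^{-1}\log M\big).$$

For large $M$ the map thus sends $\mathcal C$ into itself. The summable majorant shows that it is continuous and has relatively compact image.

At a Schauder fixed point, the function $u=M\big(\kappa-V(\eta+\zeta)\big)$ satisfies

$$e^u=M(\eta+\zeta)=-\Delta u\quad\text{in }\mathbb Z^2.$$

Its energy is $M$, and the bounds on $\eta'$ and $\zeta'$ give the stated estimate. ∎

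## Appendix A: The bound for $S(6\pi)$

Let $h_n=\sum_{j=1}^n(2j-1)^{-1}$. By Lemma 2.2(a), the function $-a=-V\delta_0$ is symmetric decreasing. So (2.6) and (2.2) give $a(x)\ge h_n/\pi$ at each of the $16n+4$ points with $|x|_1\in\{2n,2n+1\}$.

We have $h_1=1$, $h_2=4/3$, and $h_n\ge\frac43+\frac12\log\frac{2n+1}5$ for $n\ge3$. Also

$$16n+4\le8(2n+1),\qquad \sum_{n\ge3}\frac1{(2n+1)^2}\le\sum_{n\ge3}\frac1{4n(n+1)}=\frac1{12}.$$

Therefore

$$S(6\pi)\le1+4e^{-3\pi/2}+20e^{-6}+36e^{-8}+\frac{1000}{12}e^{-8}<1+0.036+0.050+0.013+0.028<1.13.$$
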